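\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[An elementary proof of Quittner's Liouville theorem]
{An elementary proof of the optimal Liouville theorem for the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quittner proved that $u_t-\Delta u=u^p$ has no positive solution on $\R^n\times\R$ when $p>1$ and $(n-2)p<n+2$. We give a two-page proof. It applies Obata's divergence identity to $1+u$ at each fixed time and combines the result with the local energy inequality. The proof uses neither the elliptic Liouville theorem nor any compactness, doubling, covering or iteration argument. It also works on complete manifolds with nonnegative Ricci curvature.
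\end{abstract}

\maketitle

\section{Introduction}

We consider classical ($C^{2,1}$) solutions of
\begin{equation}\label{eq}
u_t-\Delta u=u^p .
\end{equation}
Let $p_S=\frac{n+2}{n-2}$ for $n\ge3$ and $p_S=\infty$ for $n=1,2$. We give a new proof of the main theorem of \cite{Q21}.

\begin{theorem}[Quittner]\label{main}
Let $n\ge1$ and $1<p<p_S$. Every nonnegative classical solution of \eqref{eq} on $\R^n\times\R$ is identically zero.
\end{theorem}

No boundedness, decay or symmetry is assumed. The range is optimal, since positive stationary solutions exist for $p\ge p_S$. By \cite{PQS}, the theorem implies universal blow-up and decay estimates for the associated initial-boundary value problems.

\subsection*{Previous results and proofs}
The stationary case is due to Gidas and Spruck \cite{GS}. Bidaut-V\'eron \cite{BV} adapted their integral method to \eqref{eq} in the smaller range $p<n(n+2)/(n-1)^2$. Radial solutions were treated in \cite{PQ,PQS}, and the case $n=2$ in \cite{Q16}. The following three methods reach the Sobolev exponent.

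\begin{enumerate}
\item Quittner \cite{Q21} bootstraps energy bounds in similarity variables. He uses the Gidas--Spruck theorem, doubling and compactness, a selection of good times, and coverings at several scales. The technical steps are simplified in \cite[Remark~9]{Qb}.

\item Guo, Wang and Yuan \cite{GWY} treat $n\ge3$ and allow a weight $|x|^\alpha$. They use Kaplan's estimate, localized Pohozaev identities, resolvent potentials, a comparison inequality on intervals, and an iteration on nested cylinders.

\item Guo, Ouyang and Xie \cite{GOX} treat $(\partial_t-\Delta)^su=u^p$ with $0<s<1$. Their scheme carries over to \eqref{eq}, and it is the simplest earlier approach that I know. For bounded solutions, the elliptic Liouville theorem and compactness give a lower bound on the local dissipation. A covering argument converts it into bounds on superlevel sets. These are combined with the local energy inequality and iterated. Finally, doubling and a second compactness argument remove the boundedness assumption.
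\end{enumerate}

The preprint \cite{LY} also states a Li--Yau type inequality for ancient solutions in dimensions $n\ge3$. I have not been able to consult its full text, and I do not use it.

\subsection*{What is new}
The proof below consists of one divergence identity, the local energy inequality, and the inequalities of Young and H\"older. Of the ingredients in (3), only the energy inequality remains. In particular, the Gidas--Spruck theorem is not assumed; it is obtained as a special case. The only result quoted is interior regularity for the linear heat equation, which is needed only to justify differentiation.

The new step is to apply Obata's identity to $1+u(\cdot,t)$ instead of $u(\cdot,t)$, with $u_t$ regarded as a source term. Applied to $u$, the identity produces the error term $u^{-(p-1)/2}u_t^2$, which the energy inequality does not control where $u$ is small. Applied to $1+u$, it produces $u_t^2$ with a weight at most $1$, and the error caused by the shift is of lower order. This takes Bidaut-V\'eron's method all the way to $p_S$. The same proof gives the theorem on complete manifolds with $\Ric\ge0$ (Theorem~\ref{mfd}). The argument is scalar, and we do not discuss the extension to systems stated in \cite{Q21}.

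The identity itself is classical \cite{Ob,GS}. We write it in a fictitious dimension in which $p$ is critical; for this device see, for example, \cite{DEL,Cai}. Powers of $u+\varepsilon$ were used by Lu \cite{Lu} in pointwise gradient estimates for the elliptic equation. For entire solutions and $n\ge3$, estimate \eqref{scaled} below and the way Theorem~\ref{main} follows from it appear in \cite{GWY}.

\section{Proof of Theorem \ref{main}}

Put
\[
a=\frac2{p-1},\qquad N=2a+2=\frac{2(p+1)}{p-1}.
\]
Then $ap=a+2$, $a(p+1)=N$ and $N>2$. The hypothesis $p<p_S$ says exactly that
\[
N>n .
\]
Throughout, $C$ denotes constants depending only on $n$ and $p$, and $Q_R=B_R\times(-R^2,R^2)$.

\subsection{An inequality at fixed time}
The function $v$ in the following lemma need not solve any equation.

\begin{lemma}\label{lem}
Let $v\in C^3(B_2)$ be positive, and set
\[
w=v^{-1/a},\qquad F=w^{-N-1}\bigl(1+|\nabla w|^2\bigr)^2 .
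\]
For every Lipschitz function $\eta\ge0$ with compact support in $B_2$,
\begin{equation}\label{ell}
\int F\eta^2\le C\int w\,\Bigl[(\Delta v+v^p)^2\eta^2+|\nabla v|^2|\nabla\eta|^2\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
H=wD^2w,\qquad L=w\Delta w,\qquad h=\frac N2|\nabla w|^2+\frac1a,\qquad g=L-h .
\]
Differentiating $v=w^{-a}$ and using $v^p=w^{-a-2}$, we get
\[
\nabla v=-aw^{-a-1}\nabla w,\qquad \Delta v+v^p=-aw^{-a-2}g .
\]
Hence
\begin{equation}\label{dict}
|\nabla v|^2=a^2w^{-N}|\nabla w|^2,\qquad (\Delta v+v^p)^2=a^2w^{-N-2}g^2 .
\end{equation}

Next, we have $w\nabla h=NH\nabla w$ and
\begin{equation}\label{boch}
\dv\bigl(D^2w\,\nabla w-\Delta w\,\nabla w\bigr)=|D^2w|^2-(\Delta w)^2,
\end{equation}
where matrices carry the Hilbert--Schmidt norm. The product rule therefore gives
\begin{align*}
w^{N+1}\dv\bigl[w^{-N}(H\nabla w-L\nabla w)\bigr]
 &=|H|^2-L^2-(N-1)\bigl(H\nabla w\cdot\nabla w-L|\nabla w|^2\bigr),\\
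w^{N+1}\dv\bigl[w^{-N}h\nabla w\bigr]
 &=hL+N\bigl(H\nabla w\cdot\nabla w-h|\nabla w|^2\bigr).
\end{align*}
Add $\frac{N-1}N$ times the second line to the first. The terms $H\nabla w\cdot\nabla w$ cancel, and the vector field
\[
Y=w^{-N}\Bigl(H\nabla w-L\nabla w+\frac{N-1}N\,h\nabla w\Bigr)
\]
satisfies Obata's identity with a source term:
\begin{equation}\label{obata}
w^{N+1}\dv Y=|H|^2-\frac{L^2}N-\frac{N-1}N\,g\,\bigl(L-N|\nabla w|^2\bigr).
\end{equation}

Let $S=|H|+|g|$. Since $L$ is the trace of $H$, we have $L^2\le n|H|^2$. Since $h=L-g$, it follows that
\begin{equation}\label{S}
|L|+h\le CS,\qquad 1+|\nabla w|^2\le Ch\le CS,\qquad |Y|\le Cw^{-N}S|\nabla w| .
\end{equation}
Put $\delta=\frac14(1-\frac nN)>0$. By \eqref{obata}, \eqref{S}, the bound $|H|^2\ge\frac12S^2-g^2$ and Young's inequality,
\begin{equation}\label{coer}
w^{N+1}\dv Y\ge4\delta|H|^2-C|g|S\ge\delta S^2-Cg^2 .
\end{equation}
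Multiply by $w^{-N-1}\eta^2$ and integrate by parts:
\[
\delta\int w^{-N-1}S^2\eta^2
\le C\int w^{-N-1}g^2\eta^2+C\int w^{-N}S|\nabla w|\,\eta|\nabla\eta| .
\]
Applying Young's inequality to the last term, we obtain
\[
\int w^{-N-1}S^2\eta^2
\le C\int w^{-N-1}g^2\eta^2+C\int w^{1-N}|\nabla w|^2|\nabla\eta|^2 .
\]
By \eqref{S}, $F\le Cw^{-N-1}S^2$. Rewriting the right side with \eqref{dict} gives \eqref{ell}.
\end{proof}

\subsection{A universal local bound}

\begin{proposition}\label{prop}
Every nonnegative classical solution of \eqref{eq} in $Q_2$ satisfies
\[
\iint_{Q_1}\bigl(u_t^2+|\nabla u|^2+u^{p+1}\bigr)\le C|Q_2| .
\]
\end{proposition}

\begin{proof}
By interior Schauder regularity, $\nabla u$ is locally H\"older continuous. Each $\partial_iu$ then solves a heat equation with the locally H\"older source $pu^{p-1}\partial_iu$, so it belongs to $C^{2,1}$. This justifies the differentiations below.

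Take
\[
v=1+u,
\]
and define $w$ and $F$ as in Lemma~\ref{lem}. Then $0<w\le1$, and
\[
\Delta v+v^p=u_t+(v^p-u^p),\qquad 0\le v^p-u^p\le pv^{p-1}=pw^{-2}.
\]
Consequently $w(\Delta v+v^p)^2\le2u_t^2+2p^2w^{-3}$. Let $\eta\ge0$ be Lipschitz with compact support in $Q_2$. Applying Lemma~\ref{lem} at each time and integrating in $t$, we get
\begin{equation}\label{A}
\iint F\eta^2\le C\iint u_t^2\eta^2+C\iint\bigl(w^{-3}\eta^2+|\nabla u|^2|\nabla\eta|^2\bigr).
\end{equation}

Now multiply \eqref{eq} by $u_t\eta^2$ and integrate by parts:
\[
\iint u_t^2\eta^2
=\iint\Bigl(\frac{|\nabla u|^2}2-\frac{u^{p+1}}{p+1}\Bigr)(\eta^2)_t
-2\iint\eta\,u_t\nabla u\cdot\nabla\eta .
\]
Young's inequality gives the local energy inequality
\begin{equation}\label{B}
\iint u_t^2\eta^2\le4\iint\bigl(|\nabla u|^2+u^{p+1}\bigr)\bigl(|\nabla\eta|^2+\eta|\eta_t|\bigr).
\end{equation}
Together, \eqref{A} and \eqref{B} yield
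\begin{equation}\label{AB}
I:=\iint(F+u_t^2)\eta^2
\le C\iint\bigl(|\nabla u|^2+u^{p+1}+w^{-3}\bigr)\bigl(\eta^2+|\nabla\eta|^2+\eta|\eta_t|\bigr).
\end{equation}

The first factor on the right is sublinear in $F$. Indeed, let
\[
\theta=\frac{\max\{N,3\}}{N+1},
\]
so that $\frac12<\theta<1$ because $N>2$. We have $|\nabla u|^2=a^2w^{-N}|\nabla w|^2$ and $u^{p+1}\le v^{p+1}=w^{-N}$. Since $w\le1$,
\begin{equation}\label{sub}
|\nabla u|^2+u^{p+1}+w^{-3}\le Cw^{-\max\{N,3\}}\bigl(1+|\nabla w|^2\bigr)\le CF^\theta .
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[\frac32,\infty)$. Choose
\[
\eta=\varphi^k,\qquad \varphi(x,t)=\chi(|x|)\chi(|t|),\qquad k=\frac1{1-\theta}.
\]
Then $\eta^2+|\nabla\eta|^2+\eta|\eta_t|\le C\varphi^{2k-2}=C\eta^{2\theta}$. By \eqref{AB}, \eqref{sub} and H\"older's inequality,
\[
I\le C\iint(F\eta^2)^\theta\le CI^\theta|Q_2|^{1-\theta}.
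\]
The integral $I$ is finite, since its integrand is continuous and compactly supported. Hence $I\le C|Q_2|$. Finally, $\eta=1$ on $Q_1$, and $|\nabla u|^2+u^{p+1}\le CF$ by \eqref{sub} and $F\ge1$. This proves the proposition.
\end{proof}

\subsection{Conclusion}
Let $u\ge0$ solve \eqref{eq} on $\R^n\times\R$. For every $R>0$, the function $R^au(Rx,R^2t)$ is also a solution. Applying Proposition~\ref{prop} to it gives
\begin{equation}\label{scaled}
\iint_{Q_R}u_t^2+\frac1{R^2}\iint_{Q_R}\bigl(|\nabla u|^2+u^{p+1}\bigr)\le CR^{n-N}.
\end{equation}
Since $N>n$, letting $R\to\infty$ shows that $u_t\equiv0$. Thus $u$ does not depend on $t$, and \eqref{scaled} gives $\int_{B_R}u^{p+1}\,dx\le CR^{n-N}$. Letting $R\to\infty$ again, we conclude that $u\equiv0$. \qed

\section{Manifolds with nonnegative Ricci curvature}

This section is not needed for Theorem~\ref{main}. On manifolds, \eqref{eq} has been studied by means of Li--Yau inequalities; see \cite{CCM,CDM,SW}. I am not aware of an earlier proof of the following statement in the whole subcritical range.

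\begin{theorem}\label{mfd}
Let $M$ be a complete connected $n$-dimensional Riemannian manifold without boundary, with $\Ric\ge0$, and let $1<p<p_S$. Every nonnegative classical solution of \eqref{eq} on $M\times\R$ is identically zero.
\end{theorem}

\begin{proof}
Fix $o\in M$ and let $B_R$ be the geodesic ball about $o$. By Bochner's formula, the right side of \eqref{boch} gains the term $\Ric(\nabla w,\nabla w)$. The right side of \eqref{obata} therefore gains $w^2\Ric(\nabla w,\nabla w)\ge0$. So \eqref{coer} and Lemma~\ref{lem} hold with the same constants.

In the proof of Proposition~\ref{prop}, replace $|x|$ by the $1$-Lipschitz function $d(o,x)$. The cutoff has compact support by completeness, and only its first derivatives are used. So the proposition holds on $M$ with $C=C(n,p)$.

Apply it to $R^au(x,R^2t)$, which solves \eqref{eq} for the metric multiplied by $R^{-2}$. In terms of the original metric, this gives
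\[
\iint_{Q_R}u_t^2+\frac1{R^2}\iint_{Q_R}\bigl(|\nabla u|^2+u^{p+1}\bigr)\le CR^{-N}\vol(B_{2R}).
\]
Bishop's volume comparison theorem gives $\vol(B_{2R})\le CR^n$. Thus \eqref{scaled} holds, and we conclude as before.
\end{proof}

\end{document}
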